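\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[2]{\smallskip\noindent\textit{Step #1. #2}}
\begin{document}

\title{Stationarity and Differential Utility\\ in Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Stationarity and continuity alone force a preference over continuous-time streams to obey a differential equation. In a suitable scale, the continuation utility of a stream $f$ solves $\dot v=-G(f(t),v)$, where $G$ is nonincreasing in $v$. No separability, dominance, lotteries or smoothness are assumed. When no alternative is best or worst, four explicit conditions on $G$ characterize the two axioms. It follows that rapid alternation defines a subjective mixture operation, for which preferences satisfy betweenness. The result also yields Discounted Subjective Expected Utility from time-wise dominance.
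\end{abstract}

\section{Introduction}

Think of two plans for your future, one of which you like better. You can cancel the difference between them by placing a good period in front of the worse plan, or by placing a bad period in front of the better one. The two lengths of time required measure the same difference with two different clocks. If you discount exponentially, a simple formula converts one reading into the other. If your preferences are merely stationary and continuous, the clocks might seem unrelated. In fact, one is always a convex function of the other. Otherwise, your evaluation of an endless alternation of good and bad periods would depend on what follows it, although nothing does. Since convex functions have one-sided derivatives, ordinal axioms produce a differentiable structure on your utility scale.

This paper uses that observation to describe all stationary and continuous preferences in continuous time. If $v(t)$ denotes the utility of what remains of a stream $f$ at date $t$, then
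\begin{equation}\label{ode}
\dot v(t)\ =\ -G\big(f(t),v(t)\big)
\end{equation}
for an aggregator $G$ that is nonincreasing in utility. Exponential discounting is the case $G(z,v)=\lambda(u(z)-v)$. Equation (\ref{ode}) is the recursive utility of Epstein (1987), and the deterministic case of the stochastic differential utility of Duffie and Epstein (1992). Those papers take the differential structure as a primitive. I know of no earlier derivation of the general equation from ordinal axioms.

Only two axioms are used. \textsc{Stationarity} says that a common constant beginning does not change a ranking. \textsc{Continuity} says that strict rankings survive pointwise approximation. The alternatives available at each date form an arbitrary metric space. This includes any set with the discrete metric, and in particular a set of uncertain acts.

The main contribution is the representation. It holds without further assumptions (Theorem \ref{general}), and it is an exact characterization when no alternative is best or worst (Theorem \ref{main}). There are two consequences for the use of time as a substitute for objective probability. First, rapid alternation gives lotteries a well-defined value even when there is no discount measure (Theorem \ref{sharing}). Second, Discounted Subjective Expected Utility can be obtained from dominance across dates in place of dominance across states (Theorem \ref{dseu}).

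Related literature. The starting point is Bastianello and Vergopoulos (2024), henceforth BV. They characterize Discounted Subjective Expected Utility with six axioms. A separability axiom gives them a measure on time, with which they turn streams into the lotteries of Anscombe and Aumann (1963). They suggest weakening their dominance axiom to accommodate ambiguity, and they ask how to replace it with a time-wise version. I borrow their use of time equivalents, but retain only versions of their stationarity and continuity axioms.

Other foundations in continuous time also rest on separability or expected utility. Kopylov (2010), Harvey and {\O}sterdal (2012) and Pivato (2021) obtain additive representations. Hara (2016) uses objective lotteries to extend the theorem of Epstein (1983) on the utility of Uzawa (1968). In the stationary models of this literature, $G$ is affine in $v$. For stationarity under ambiguity in discrete time, see Kochov (2015), Bommier, Kochov and Le Grand (2019) and Bastianello and Faro (2023).

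In discrete time, the general recursive representation is due to Koopmans (1960). Koopmans, Diamond and Williamson (1964) construct a scale in which postponement never enlarges utility differences, a property called weak time perspective. Their work is the closest antecedent of Appendix \ref{B}. In particular, Lemma \ref{convex} applies their idea that postponement cannot stretch a utility interval over itself. The additional difficulty in continuous time is the existence of the aggregator. With no first period, it must be a derivative, and a single scale must supply this derivative for all alternatives. The rescaling in Lemma \ref{scale} is also related to the construction of convex losses by Finocchiaro and Frongillo (2018).

Sections \ref{s2} and \ref{s3} give the framework and the axioms. Section \ref{s4} states the main result, and Section \ref{s5} applies it to mixtures and uncertainty. All proofs are in the appendices.

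\section{Framework}\label{s2}

Time is $\sT=[0,+\infty)$. A \emph{period} is a Borel subset of $\sT$. Let $\sZ$ be a metric space of \emph{alternatives}. A \emph{stream} is a Borel function from $\sT$ into a compact subset of $\sZ$, and $\sF$ is the set of streams. Alternatives are identified with constant streams. Preferences are a complete, transitive and nontrivial relation $\succsim$ on $\sF$.

For $f,g\in\sF$ and $t\in\sT$, define the \emph{continuation} $f^t$ and the \emph{concatenation} $f_tg$ by
\[
f^t(r)=f(t+r),\qquad (f_tg)(r)=\begin{cases}f(r)&\text{if }r<t,\\ g(r-t)&\text{if }r\geq t.\end{cases}
\]
The expression $x_sy_tg$ means $x_s(y_tg)$. A \emph{step stream} is obtained from a constant stream by finitely many operations $g\mapsto z_tg$ with $z\in\sZ$. Write $f_n\to f$ if $f_n(t)\to f(t)$ for every $t$ and all these streams take values in one compact set. A function $V$ on $\sF$ is \emph{continuous} if $f_n\to f$ implies $V(f_n)\to V(f)$.

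Two interpretations are useful. If $\sZ$ is a set of consumption bundles, $\sF$ contains all measurable paths with relatively compact range. For uncertainty, let $\sS$ be a measurable state space and $\sX$ any set of outcomes. Let $\sZ$ be the set of finitely-valued measurable functions from $\sS$ to $\sX$, called \emph{stochastic acts}, with the discrete metric. Then $\sF$ is the domain that BV denote by $\sF_0$.

\section{Axioms}\label{s3}

The first axiom is that of Koopmans (1960), with a first period of any length.

\textsc{Stationarity:} For all $z\in\sZ$, $t\in\sT$ and $f,g\in\sF$, $f\succsim g$ if and only if $z_tf\succsim z_tg$.

BV allow the common beginning to be any stream. Their version is not needed for the main result, but it yields extra regularity.

\textsc{Strong Stationarity:} The same equivalence holds with any $h\in\sF$ in place of $z$.

The second axiom limits the influence of small changes, short periods and the remote future.

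\textsc{Continuity:} Suppose $f_n\to f$. If $f\succ g$, then $f_n\succ g$ for large $n$. If $g\succ f$, then $g\succ f_n$ for large $n$.

With the discrete metric, this is a form of the monotone continuity of Villegas (1964); see also Kopylov (2010). On $\sF_0$ it follows from the axioms of BV. Indeed, the periods $\bigcup_{k\geq n}\{f_k\neq f\}$ decrease to the empty set, and on them $f_n$ lies between the best and the worst of finitely many outcomes.

Neither axiom refers to Lebesgue measure. That periods of measure zero do not matter is part of the conclusion of Theorem \ref{main}.

\section{Main result}\label{s4}

An \emph{aggregator} consists of a nonempty open interval $J\subseteq\R$, a nonconstant function $u$ from $\sZ$ to the closure $\bar J$ of $J$ in $[-\infty,+\infty]$, and a function $G:\sZ\times J\to\R$ such that:
\begin{description}
\item[(G1)] $G(z,\cdot)$ is nonincreasing and right-continuous, and $G(z,v)$ has the sign of $u(z)-v$.
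\item[(G2)] If $u(x)>u(y)$, then $G(x,\cdot)+G(y,\cdot)$ is strictly decreasing on $(u(y),u(x))$.
\item[(G3)] $\int_v^{u(z)}dw/G(z,w)=+\infty$ for all $z\in\sZ$ and $v\in J\setminus\{u(z)\}$.
\item[(G4)] If $z_n\to z$, then $G(z_n,v)\to G(z,v)$ at every continuity point $v$ of $G(z,\cdot)$.
\end{description}
The aggregator is \emph{interior} if $u(\sZ)\subseteq J$. The number $u(z)$ will be the utility of $z$ forever, and $G(z,v)$ the rate of gain from inserting $z$ in front of a future worth $v$. Condition (G2) makes the remote future negligible. Condition (G3) ensures that no finite spell of $z$ makes the future irrelevant.

A \emph{solution} of (\ref{ode}) for $f$ is a locally Lipschitz $J$-valued function $v$ such that
\begin{equation}\label{incl}
G\big(f(t),v(t)\big)\ \leq\ -\dot v(t)\ \leq\ G\big(f(t),v(t)-\big)\quad\text{for almost all }t,
\end{equation}
where $G(z,v-)$ is the left limit. This is the usual convention at jumps, and it reduces to (\ref{ode}) where $G$ is continuous. A solution on $\sT$ is \emph{bounded} if it stays in a compact subset of $J$. For every interior aggregator, each stream $f$ has exactly one bounded solution (Lemma \ref{exist}). Denote it by $v_f$.

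\begin{thm}\label{main}
Suppose that no alternative is best and none is worst. Then $\succsim$ satisfies \textsc{Stationarity} and \textsc{Continuity} if and only if there is an interior aggregator such that, for all $f,g\in\sF$,
\[
f\succsim g\quad\Longleftrightarrow\quad v_f(0)\geq v_g(0).
\]
\end{thm}

The ``if'' part does not use the assumption on best and worst alternatives. The differential equation does not require it either.

\begin{thm}\label{general}
Suppose $\succsim$ satisfies \textsc{Stationarity} and \textsc{Continuity}. Then there are an aggregator and a continuous representation $V:\sF\to\bar J$ of $\succsim$ such that:
\begin{enumerate}
\item[(a)] $V=u$ on $\sZ$, and $V(\sF)$ is the convex hull of $u(\sZ)$ and has interior $J$;
\item[(b)] for every $f\in\sF$, the set $\{t: V(f^t)\in J\}$ is open in $\sT$, and $t\mapsto V(f^t)$ is a solution for $f$ on this set.
\end{enumerate}
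Moreover, the aggregator determines $V$. If $(\tilde V,\tilde G)$ is another such pair, then $\tilde V=\theta\circ V$, where $\theta$ is increasing and locally bi-Lipschitz on $J$, and for each $z$
\[
\tilde G(z,\theta(v))=\theta'(v)\,G(z,v)\quad\text{for almost all }v\in J.
\]
\end{thm}

A best or worst alternative sits at an endpoint of $J$. I do not determine the additional boundary conditions under which such a non-interior aggregator generates a continuous preference.

\begin{prop}\label{strong}
Under \textsc{Strong Stationarity} and \textsc{Continuity}, the function $G$ constructed for Theorem \ref{general} is jointly continuous. Conversely, if an interior aggregator is Lipschitz in $v$ uniformly on compact subsets of $\sZ\times J$, its preference satisfies \textsc{Strong Stationarity}.
\end{prop}

Thus, under the stationarity axiom of BV, continuation utility along a continuous stream is continuously differentiable wherever it lies in $J$.

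The class is large. Any continuous $G$ that is strictly decreasing and locally Lipschitz in $v$, and has a nonconstant zero $u(z)$, is an interior aggregator. Uzawa utility is the case $G(z,v)=\beta(z)(u(z)-v)$. Another example, with $\lambda_1,\lambda_2>0$, is
\begin{equation}\label{gainloss}
G(z,v)=\lambda_1\big(u(z)-v\big)^+-\lambda_2\big(v-u(z)\big)^+.
\end{equation}
This is a continuous-time counterpart of the gain--loss asymmetry of Wakai (2008).

The quantity $-\partial G/\partial v$ is a local discount rate. So the axioms provide one scale in which all local discount rates are nonnegative. In the setting of Theorem \ref{main}, this gives weak time perspective: $|V(h_tf)-V(h_tg)|\leq|V(f)-V(g)|$ for all streams and dates, by Lemma \ref{basic}(i).

The proof has four parts. Appendix \ref{A} shows that single dates are negligible and builds a utility from time equivalents. Appendix \ref{B} attaches a clock to each alternative. At any utility level, the clocks of better alternatives are convex relative to those of worse ones. A scale can be fitted between the two families, and $G$ is, up to sign, the reciprocal slope of the clocks in that scale. Appendix \ref{C} proves that the equation is well posed for every interior aggregator. Appendix \ref{D} identifies continuation utility with the solution.

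\section{Stationarity, time-sharing and subjective probability}\label{s5}

Without separability, there is no discount measure with which to convert streams into lotteries. Rapid alternation can be used instead.

A \emph{mixed stream} is a measurable family $(p_t)_{t\in\sT}$ of probabilities carried by one compact subset of $\sZ$. A stream is a mixed stream of point masses. Write $p^n\rightharpoonup p$ if all are carried by one compact set $K$ and
\[
\int_0^t\!\!\int_K\gamma\,dp^n_r\,dr\ \longrightarrow\ \int_0^t\!\!\int_K\gamma\,dp_r\,dr
\]
for all $t$ and all continuous $\gamma:K\to\R$. A \emph{lottery} is a finitely supported probability $p$, viewed as a constant mixed stream. It is the limit of the streams that cycle through its support with period $1/n$, giving the share $p(z)$ of each cycle to $z$. Put $G(p,v)=\int G(z,v)\,dp(z)$, and define solutions for mixed streams by (\ref{incl}).

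\begin{thm}\label{sharing}
Let $V(f)=v_f(0)$ for an interior aggregator.
\begin{enumerate}
\item[(a)] If streams $f_n$ satisfy $f_n\rightharpoonup p$, then $V(f_n)$ converges to a number $V(p)$ that depends only on $p$.
\item[(b)] For a lottery $p$, $V(p)$ is the unique $v$ such that $G(p,v)\leq0\leq G(p,v-)$.
\item[(c)] For lotteries $p,q$ and $\alpha\in(0,1)$, $V(\alpha p+(1-\alpha)q)$ lies between $V(p)$ and $V(q)$. It lies strictly between them if they differ and $G$ is continuous.
\end{enumerate}
\end{thm}

For continuous $G$, part (b) reads $\sum_zp(z)G(z,V(p))=0$. This is the implicit expected utility of Dekel (1986), with the intertemporal aggregator as local utility. Exponential discounting induces expected utility, Uzawa utility induces the weighted utility of Chew (1983), and (\ref{gainloss}) induces the model of Gul (1991). BV interpret the Independence axiom as a form of stationarity. Once separability is removed, what stationarity gives for time-sharing is betweenness.

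Time-sharing also measures beliefs. For a discounted subjective expected utility maximizer, a permanent bet on an event is indifferent to receiving the prize during a share of time equal to the probability of the event. The discount rate need not be known.

Next, dominance across dates has a simple meaning for the aggregator.

\begin{prop}\label{dom}
In Theorem \ref{general}, the following are equivalent:
\begin{enumerate}
\item[(i)] $f\succsim g$ whenever $f(t)\succsim g(t)$ for all $t$;
\item[(ii)] $G(x,\cdot)\geq G(y,\cdot)$ whenever $x\succsim y$.
\end{enumerate}
\end{prop}

For the rest of this section, $\sZ$ is the discrete space of stochastic acts. Under time-wise dominance, the agent first evaluates the uncertainty at each date through $u$, and then aggregates over time. The function $u$ is unrestricted, since $G(\phi,v)=\lambda(u(\phi)-v)$ is an aggregator for every nonconstant real $u$. In particular, maxmin and Choquet preferences over stochastic acts are compatible with \textsc{Strong Stationarity}.

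To recover Discounted Subjective Expected Utility, it is not enough to impose it separately on deterministic streams and on stochastic acts. With real outcomes and a strictly concave increasing $k$, the functional $\int e^{-\lambda t}k^{-1}\big(\int k(f(s,t))\,d\mu\big)dt$, of the type studied by Selden (1978), passes both tests. An axiom must therefore link states with dates. The following system exchanges the roles of $\sS$ and $\sT$ in the monotonicity axioms of BV. It also extends their separability axiom, which is P4* of Machina and Schmeidler (1992), from periods to rectangles.

A period is \emph{null} if streams that agree outside it are indifferent. The act $x_Ef$ equals $x$ on $E$ and $f$ elsewhere.

\textsc{$\sT$-Dominance:} Property (i) holds, with $f\succ g$ if also $f(t)\succ g(t)$ throughout a non-null period.

\textsc{$\sS$-Monotonicity:} For stochastic acts, $\phi\succsim\chi$ whenever $\phi(s)\succsim\chi(s)$ for all $s$.

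\textsc{Separability:} For disjoint measurable rectangles $E,F\subseteq\sS\times\sT$, whether $x_Ey_Ff\succsim y_Ex_Ff$ holds does not depend on $f\in\sF$ or on the outcomes $x\succ y$.

\begin{thm}\label{dseu}
The relation $\succsim$ satisfies \textsc{Strong Stationarity}, \textsc{Continuity}, \textsc{$\sT$-Dominance}, \textsc{$\sS$-Monotonicity} and \textsc{Separability} if and only if it is represented by
\[
D(f)=\int_\sT\lambda e^{-\lambda t}\int_\sS U(f(s,t))\,d\mu(s)\,dt
\]
for some $\lambda>0$, nonconstant $U:\sX\to\R$ and finitely additive probability $\mu$.
\end{thm}

This answers the question of BV on the domain $\sF_0$. Adding their monotone continuity for events makes $\mu$ countably additive in the usual way.

\appendix
\section*{Appendix}

\section{Time equivalents}\label{A}

This appendix constructs a continuous utility. After the first lemma, and throughout Appendix \ref{B}, \textsc{Stationarity} and \textsc{Continuity} are assumed.

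\begin{lemma}\label{gen}
Let $K$ be a compact metric space. A class of Borel functions $\sT\to K$ that contains the step streams and is closed under pointwise limits of sequences contains all Borel functions $\sT\to K$.
\end{lemma}

\begin{proof}
Fix $z_0,\dots,z_m\in K$. Given periods $A_1,\dots,A_m$, consider the function equal to $z_i$ at $t$ for the first $i$ with $t\in A_i$, and to $z_0$ if there is none. It belongs to the class when each $A_i$ is a finite union of intervals $[a,b)$, with $b\leq\infty$. The monotone class theorem, applied to one $A_i$ at a time, extends this to all periods. Finally, every Borel function into $K$ is a uniform limit of finitely-valued ones.
\end{proof}

\begin{lemma}\label{dates}
Two streams that differ from the same step stream at finitely many dates are indifferent.
\end{lemma}

\begin{proof}
\step{1}{If $f_n\to f$, $g_n\to g$ and $f\succ g$, then $f_n\succ g_n$ for large $n$.} If some stream lies strictly between $f$ and $g$, compare both sequences with it. Otherwise $f_n\succ g$ implies $f_n\succsim f$, and eventually $f_n\succsim f\succ g_n$.

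\step{2}{Shifting a strict preference.} Suppose $a\succ b$ are two streams as in the statement. Let the finite set $P$ contain $0$, the switching dates of the step stream, and the dates at which $a$ or $b$ differs from it. Let $Y$ be a finite set containing the ranges of $a$ and $b$, and fix $y\in Y$. By \textsc{Stationarity}, $y_sa\succ y_sb$ for all $s\in[1,2]$. The sets
\[
N(s,n)=\{t\in\sT:0<\operatorname{dist}(t,s+P)<1/n\}
\]
decrease to $\varnothing$ as $n$ grows. By Step 1, for each $s$ there is therefore an $n$ with the following property: $f\succ g$ whenever $f,g$ are $Y$-valued and agree with $y_sa,y_sb$, respectively, outside $N(s,n)$.

\step{3}{A contradiction.} One $n$ serves infinitely many $s$. Choose two of them, $s\neq s'$, whose distance is less than $1/n$ and less than every gap in $P$. Then $s'+P\subseteq N(s,n)$. Also, the four streams $y_sa,y_sb,y_{s'}a,y_{s'}b$ agree at every date whose distance from $s'+P$ is at least $1/n$. Define
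\[
(f,g)=(y_{s'}b,\,y_{s'}a)\ \text{ on }s'+P,\qquad (f,g)=(y_sa,\,y_sb)\ \text{ elsewhere}.
\]
The property for $s$ gives $f\succ g$. The property for $s'$ gives $g\succ f$.
\end{proof}

\begin{lemma}\label{equiv}
The following hold.
\begin{enumerate}
\item[(i)] Let $t>0$. If $z\sim g$, then $z_tg\sim z$. Otherwise $z_tg$ lies strictly between $z$ and $g$.
\item[(ii)] Every nonempty compact $K\subseteq\sZ$ has a best and a worst element, and all $K$-valued streams lie weakly between them.
\item[(iii)] Let $g$ be a step stream with $g\not\sim z$, and put $z_\infty g=z$. The path $t\mapsto z_tg$, $t\in[0,\infty]$, is strictly monotone and meets every indifference class between $g$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $z_tz=z$, the streams $z_tg$ and $g$ compare with $z$ in the same way. Suppose $z\succ g$ and $g\succsim z_tg$. Iterating \textsc{Stationarity} gives $g\succsim z_{nt}g$ for all $n$. But $z_{nt}g\to z$, contradicting \textsc{Continuity}. The case $g\succ z$ is symmetric.

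(ii) The weak upper contour sets in $K$ are closed and nested, as are the lower ones. Compactness gives the best and worst elements. The bounds hold for step streams by (i), and for all streams by Lemma \ref{gen}.

(iii) Strict monotonicity follows from (i) and $z_{s+t}g=z_sz_tg$. Suppose $t_n\to t<\infty$. Along a subsequence, $z_{t_n}g$ converges pointwise to a stream that differs from $z_tg$ at finitely many dates. That stream is indifferent to $z_tg$ by Lemma \ref{dates}. If $t_n\to\infty$, then $z_{t_n}g\to z$. Hence $\{t:z_tg\succ f\}$ and $\{t:f\succ z_tg\}$ are open in $[0,\infty]$ for every $f$. Connectedness gives the claim.
\end{proof}

\begin{lemma}\label{utility}
There is a continuous real representation $V$ of $\succsim$ whose range $I$ is an interval. With $u=V|_\sZ$, this interval is the convex hull of $u(\sZ)$.
\end{lemma}

\begin{proof}
By nontriviality and Lemma \ref{equiv}, there are $x_0,y_0\in\sZ$ and $c\in\sF$ with $x_0\succ c\succ y_0$. For each alternative $x\succ c$, there is a unique finite $t(x)$ with $(y_0)_{t(x)}x\sim c$. By \textsc{Stationarity}, $t(\cdot)$ represents $\succsim$ on these alternatives. Every subset of $\R$ has a countable cofinal subset, so there is a nondecreasing sequence $(x_n)$ such that each alternative is weakly below some $x_n$. Symmetrically, there is a nonincreasing sequence $(y_n)$ such that each alternative is weakly above some $y_n$.

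By Lemma \ref{equiv}, the ordered set $\sF/\!\sim$ is the increasing union of the intervals $[y_n,x_n]$, each of which is order-isomorphic to $[0,1]$. It is therefore order-isomorphic to a real interval. The resulting $V$ is continuous by \textsc{Continuity}. The last claim follows from Lemma \ref{equiv}(ii).
\end{proof}

\section{Clocks and the aggregator}\label{B}

This appendix constructs $G$. Let $J$ be the interior of $I$. By \textsc{Stationarity}, the formula
\[
\Phi^z_t(V(g))=V(z_tg)
\]
defines strictly increasing maps $\Phi^z_t:I\to I$ with $\Phi^z_{s+t}=\Phi^z_s\circ\Phi^z_t$. Every value in $I$ is attained by a step stream. So, by Lemma \ref{equiv}, for $v\neq u(z)$ the path $t\mapsto\Phi^z_t(v)$ is continuous and strictly monotone, and tends to $u(z)$ without reaching it.

Inverting these paths gives a \emph{clock} $k_z:J\setminus\{u(z)\}\to\R$. On each side of $u(z)$, it is continuous, strictly increasing and unique up to a constant, and it satisfies
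\[
k_z(\Phi^z_t(v))=\begin{cases}k_z(v)+t&\text{if }v<u(z),\\ k_z(v)-t&\text{if }v>u(z).\end{cases}
\]

\begin{lemma}\label{convex}
If $u(x)>u(y)$, then $k_x$ is a strictly convex function of $k_y$ on $(u(y),u(x))$.
\end{lemma}

\begin{proof}
Take $a<b<c$ in this interval with $k_y(b)-k_y(a)=k_y(c)-k_y(b)=t$. Put $s=k_x(b)-k_x(a)$ and $\psi=\Phi^x_s\circ\Phi^y_t$. Then $\psi(b)=\Phi^x_s(a)=b$.

Let $h$ be the periodic stream that alternates $x$ for time $s$ with $y$ for time $t$. For every $g$, we have $h_{n(s+t)}g\to h$. Hence the iterates $\psi^n(v)$ converge to $V(h)$ for every $v\in I$. In particular, $V(h)=b$.

If $k_x(c)-k_x(b)\leq s$, then $\psi(c)=\Phi^x_s(b)\geq c$. So $\psi^n(c)\geq c>b$ for all $n$, which is impossible. Thus $k_x\circ k_y^{-1}$ is strictly midpoint convex. Being continuous, it is strictly convex.
\end{proof}

\begin{lemma}\label{scale}
There is an increasing homeomorphism $\theta$ from $J$ onto an open interval such that, in the scale $\theta$, every clock $k_z$ is convex below $u(z)$ and concave above $u(z)$.
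\end{lemma}

\begin{proof}
Every compact subinterval of $J$ lies strictly below some $u(x)$ and strictly above some $u(y)$. This fact is used in each of the first two steps.

\step{1}{A scale in which all clocks have derivatives.} Call an increasing homeomorphism between open intervals \emph{regular} if it is locally bi-Lipschitz and has a right derivative everywhere. Regular maps are closed under composition and inversion, and their right derivatives obey the chain rule. A strictly increasing convex function on an open interval is regular.

Near any $v\notin\{u(z),u(z')\}$, the clock $k_z$ is a regular function of $k_{z'}$. If $u(z)$ and $u(z')$ are on opposite sides of $v$, this follows from Lemma \ref{convex}. Otherwise, pass through a third alternative on the other side.

Divide $J$ into consecutive compact intervals $[a_n,a_{n+1}]$, $n\in\mathbb{Z}$, and choose $x_n$ with $u(x_n)>a_{n+1}$. Take as a new scale a continuous function equal to $k_{x_n}$ plus a constant on each $[a_n,a_{n+1}]$. In this scale, every $k_z$ is regular on each side of $u(z)$. Let $\ell_z$ be the logarithm of its right derivative. It is Borel and locally bounded on $J\setminus\{u(z)\}$. By Lemma \ref{convex},
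\begin{equation}\label{ell}
\ell_x-\ell_y\ \text{ is nondecreasing on }(u(y),u(x)).
\end{equation}

\step{2}{A function between the two families.} For $a<b$ in $J$, let
\[
m(a,b)=\inf\ \sum_{i=1}^n\big[\ell_{x_i}(b_i)-\ell_{x_i}(b_{i-1})\big].
\]
The infimum is over all subdivisions $a=b_0<\dots<b_n=b$ and all $x_i$ with $u(x_i)>b_i$. Whenever $u(y)<a$ and $u(x)>b$,
\begin{equation}\label{sand}
\ell_y(b)-\ell_y(a)\ \leq\ m(a,b)\ \leq\ \ell_x(b)-\ell_x(a).
\end{equation}
The first inequality follows by summing the increments in (\ref{ell}), and the second from the trivial subdivision. So $m$ is finite. A subdivision can be refined without changing its sum, so $m(a,c)=m(a,b)+m(b,c)$. Hence $m(a,b)=\ell(b)-\ell(a)$ for some $\ell:J\to\R$.

By (\ref{sand}), $\ell_z-\ell$ is nondecreasing below $u(z)$ and nonincreasing above $u(z)$. In particular, $\ell$ is Borel and locally bounded.

\step{3}{The final scale.} Let $\theta$ be an indefinite integral of $e^\ell$. The function $k_z\circ\theta^{-1}$ is locally Lipschitz, with derivative $e^{\ell_z-\ell}\circ\theta^{-1}$ almost everywhere. This derivative has the required monotonicity.
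\end{proof}

Extend the change of scale continuously to $I$, allowing infinite values at its endpoints. From now on, $V,u,I,J,\Phi$ and the clocks refer to the new scale. With $k_z'$ the right derivative, define
\[
G(z,v)=\begin{cases}1/k_z'(v)&\text{if }v<u(z),\\ 0&\text{if }v=u(z),\\ -1/k_z'(v)&\text{if }v>u(z).\end{cases}
\]
Then
\begin{equation}\label{travel}
\int_v^{\Phi^z_t(v)}\frac{dw}{G(z,w)}=t\qquad\text{for all }v\in I\setminus\{u(z)\}\text{ and }t\in\sT.
\end{equation}
For $v\in J$, this restates the definition of the clock. For an endpoint $v$, apply it to $\Phi^z_r(v)$ and let $r\downarrow0$.

\begin{lemma}\label{agg}
$(J,u,G)$ is an aggregator.
\end{lemma}

\begin{proof}
Letting $t\to\infty$ in (\ref{travel}) gives (G3). Lemma \ref{scale} gives (G1), except for right-continuity at $u(z)$ when $u(z)\in J$. There, monotonicity and (G3) force both one-sided limits to be zero.

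If (G2) failed, both $G(x,\cdot)$ and $G(y,\cdot)$ would be constant on a subinterval of $(u(y),u(x))$. Both clocks would be affine there, contradicting Lemma \ref{convex}.

For (G4), let $z_n\to z$. Continuity of $V$ gives $u(z_n)\to u(z)$ and $\Phi^{z_n}_t(a)\to\Phi^z_t(a)$ for all $a$ and $t$. Take $a<v<b<u(z)$ in $J$, and normalize the clocks to vanish at $a$. Since the paths are strictly increasing, their inverses $k_{z_n}$ converge pointwise to $k_z$ on $(a,b)$. One-sided derivatives of convergent convex functions converge wherever the limit is differentiable. This proves (G4) below $u(z)$, and the argument above $u(z)$ is symmetric. At $u(z)$, use monotonicity and nearby continuity points on both sides.
\end{proof}

\section{The differential equation}\label{C}

In this appendix, $(J,u,G)$ is any aggregator and no axiom is assumed. Fix $v_*\in J$ and put
\[
\Psi(z,v)=-\int_{v_*}^vG(z,w)\,dw,\qquad \Psi(p,v)=\int\Psi(z,v)\,dp(z).
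\]
These functions are convex in $v$.

The function $G$ is bounded on $K\times C$ for all compact $K\subseteq\sZ$ and $C\subseteq J$. Indeed, if $z_n\to z$, choose continuity points of $G(z,\cdot)$ on both sides of $C$. Then (G1) and (G4) bound $G(z_n,\cdot)$ uniformly on $C$. By dominated convergence, $\Psi$ is therefore jointly continuous. Also, $G$ is Borel, as a limit of difference quotients of $-\Psi$.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item[(i)] If $v,w$ are solutions on an interval for the same mixed stream, then $|v-w|$ is nondecreasing.
\item[(ii)] Let $p^n\rightharpoonup p$, and let $v_n$ be solutions for $p^n$ on a common interval, with values in one compact subset of $J$. Then a subsequence converges locally uniformly to a solution for $p$.
\item[(iii)] For $v\in J\setminus\{u(z)\}$, formula (\ref{travel}) defines a point $\Phi^z_t(v)\in J$ between $v$ and $u(z)$. With $\Phi^z_t(u(z))=u(z)$, the map $\Phi^z_t$ is strictly increasing on $J$, and $s\mapsto\Phi^z_{t-s}(v)$ is a solution for $z$ on $[0,t]$.
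\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow standard arguments for monotone equations (Br\'ezis, 1973). Condition (\ref{incl}) says that $\dot v(t)$ is a subgradient of $\Psi(p_t,\cdot)$ at $v(t)$. Hence $(v-w)(\dot v-\dot w)\geq0$ almost everywhere, which gives (i).

For a locally Lipschitz $v$, the subgradient condition is equivalent to
\begin{equation}\label{evi}
\tfrac12(v(s)-a)^2-\tfrac12(v(t)-a)^2\ \leq\ \int_s^t\big[\Psi(p_r,a)-\Psi(p_r,v(r))\big]dr
\end{equation}
for all $s<t$ and $a\in J$. One direction is by integration. For the other, differentiate for each rational $a$.

The $v_n$ in (ii) have a common Lipschitz constant, so a subsequence converges locally uniformly to some $v$. To pass to the limit in (\ref{evi}), approximate $v$ uniformly on $[s,t]$ by a piecewise constant function. Uniform continuity of $\Psi$ on compact sets controls the error, and $p^n\rightharpoonup p$ applies on each piece. This proves (ii).

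In (iii), existence follows from (G1) and (G3). The map $\Phi^z_t$ preserves each side of $u(z)$, and it preserves the integral of $1/G(z,\cdot)$ between two points on the same side. So it is strictly increasing. A nonconstant path is locally Lipschitz and strictly monotone. It therefore meets the discontinuities of $G(z,\cdot)$ at countably many dates, and satisfies (\ref{ode}) at all others.
\end{proof}

Since $f_n\to f$ implies $f_n\rightharpoonup f$, part (ii) applies to pointwise limits of streams. The next lemma needs an argument because $G(z,\cdot)$ may be constant on intervals.

\begin{lemma}\label{unique}
A mixed stream has at most one bounded solution.
\end{lemma}

\begin{proof}
Suppose $v\neq w$ are bounded solutions for $p$. By Lemma \ref{basic}(i), we may assume that, from some date on, $\Delta=w-v$ is nondecreasing and at least some $d>0$. Being bounded, $\Delta$ converges. Let
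\[
\bar v=\limsup_{t\to\infty}v(t),\qquad a=\bar v+d/3,\qquad b=\bar v+2d/3.
\]
Then $[a,b]\subseteq J$. Let $K$ be a compact set carrying $p$.

\step{1}{A bound on $K$.} Let $g(z)$ be the average of $G(z,\cdot)$ over $(a,b)$. Let $e(z)\geq0$ be its average over the left half minus its average over the right half. Both are continuous, because $\Psi$ is.

If $e(z)=0$, then $G(z,\cdot)$ is constant on $(a,b)$, and the constant is nonzero by (G1). By (G2), two such constants cannot have opposite signs. So there is $\sigma\in\{-1,1\}$ with $\sigma g>0$ on the compact, possibly empty, set $K\cap\{e=0\}$. Choose $c>0$ with $\sigma g>c$ on that set. On $K\cap\{\sigma g\leq c\}$, the function $e$ is bounded away from zero. Hence, for some $\kappa\geq0$,
\[
\sigma g\ \geq\ c-\kappa e\quad\text{on }K.
\]

\step{2}{A drift.} At almost every late date with $|v(t)-\bar v|<d/3$, we have $v(t)<a<b<w(t)$. Therefore
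\[
-\dot v(t)\ \geq\ G(p_t,r)\ \geq\ -\dot w(t)\quad\text{for all }r\in(a,b).
\]
Averaging gives $\int e\,dp_t\leq\dot\Delta(t)$ and $|\dot v(t)+\int g\,dp_t|\leq\dot\Delta(t)$. By Step 1,
\begin{equation}\label{drift}
-\sigma\dot v(t)\ \geq\ c-(\kappa+1)\dot\Delta(t).
\end{equation}

\step{3}{A contradiction.} Let $M>0$ be a Lipschitz constant for $v$, and put $\rho=d/(4M)$. Choose $t_n\to\infty$ with $v(t_n)\to\bar v$. For large $n$, (\ref{drift}) holds almost everywhere on $[t_n-\rho,t_n+\rho]$. The integral of $\dot\Delta$ over this interval tends to zero. Integrating (\ref{drift}) over the interval with endpoints $t_n$ and $t_n-\sigma\rho$ gives
\[
v(t_n-\sigma\rho)\ \geq\ v(t_n)+c\rho-o(1).
\]
This contradicts the definition of $\bar v$.
\end{proof}

\begin{lemma}\label{exist}
If the aggregator is interior, every stream $f$ has a unique bounded solution $v_f$. The function $f\mapsto v_f(0)$ represents a nontrivial preference satisfying \textsc{Stationarity} and \textsc{Continuity}.
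\end{lemma}

\begin{proof}
By (G1) and (G4), $u$ is continuous. For compact $K$, the convex hull $C$ of $u(K)$ is thus a compact subset of $J$. A $K$-valued step stream has a $C$-valued solution: take the constant $u(z)$ on its final piece $z$, and work backward with Lemma \ref{basic}(iii). By Lemmas \ref{basic}(ii) and \ref{gen}, every $K$-valued stream has a $C$-valued solution. It is unique by Lemma \ref{unique}.

If $f_n\to f$, every subsequence of $(v_{f_n})$ has a further subsequence converging to $v_f$. This gives \textsc{Continuity}. Uniqueness also gives $v_{z_tf}(0)=\Phi^z_t(v_f(0))$, and hence \textsc{Stationarity}. Finally, $v_z(0)=u(z)$ is nonconstant in $z$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general} and Proposition \ref{strong}}\label{D}

Assume the two axioms, and take $V$ and $G$ from Appendix \ref{B}. The implication $f\succsim g\Rightarrow h_tf\succsim h_tg$ holds for step streams $h$. By continuity of $V$ and Lemma \ref{gen}, it holds for all $h$. So $\Phi^h_t(V(g))=V(h_tg)$ defines a nondecreasing map of $I$.

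\begin{lemma}\label{local}
Let $K\subseteq\sZ$ be compact, and let $C=[v_0-3\varepsilon,v_0+3\varepsilon]\subseteq J$ with $\varepsilon>0$. Let $M>0$ bound $|G|$ on $K\times C$, and put $\delta=\varepsilon/(2M)$. If $h$ is $K$-valued, $r\leq\delta$ and $|w-v_0|\leq\varepsilon$, there is an $M$-Lipschitz solution for $h$ on $[0,r]$ that starts at $\Phi^h_r(w)$ and ends at $w$.
\end{lemma}

\begin{proof}
For a step stream, work backward from $w$ using (\ref{travel}) and Lemma \ref{basic}(iii). The path moves at speed at most $M$ while in $C$, so it cannot leave $C$. The property is preserved under pointwise limits of $h$, by Lemma \ref{basic}(ii) and continuity of $V$. Apply Lemma \ref{gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Lemmas \ref{utility} and \ref{agg} give the aggregator and (a).

\step{1}{Property (b).} Let $f$ be $K$-valued and put $v(t)=V(f^t)$. For $s\leq t$,
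\[
v(s)=\Phi^{f^s}_{t-s}(v(t)).
\]
Suppose $v_0=v(t_0)\in J$. Take $\varepsilon,M,\delta$ as in Lemma \ref{local}, and let $t_1=t_0+\delta/2$. The nondecreasing map $\Phi^{f^{t_0}}_{\delta/2}$ moves the points $v_0\pm\varepsilon$ by less than $\varepsilon$, and it sends $v(t_1)$ to $v_0$. Hence $|v(t_1)-v_0|<\varepsilon$.

For each $s\in[t_1-\delta,t_1]\cap\sT$, Lemma \ref{local} now gives a solution for $f$ on $[s,t_1]$ from $v(s)$ to $v(t_1)$. By Lemma \ref{basic}(i), these solutions are restrictions of one another. So $v$ is a $J$-valued solution on a neighborhood of $t_0$ in $\sT$.

\step{2}{Uniqueness.} Consider any pair with the stated properties. Applying (b) to $z_tg$ and using Lemma \ref{basic}(i) and (iii) shows that the pair satisfies (\ref{travel}) for interior $v$. Endpoints follow by a limit, as before. So the aggregator determines $V$ on step streams, and then on $\sF$ by Lemma \ref{gen}.

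Two such representations differ by an increasing bijection $\theta$ between intervals. By (\ref{travel}),
\[
\int_a^b\frac{dw}{G(z,w)}=\int_{\theta(a)}^{\theta(b)}\frac{dw}{\tilde G(z,w)}
\]
for $a,b\in J$ on the same side of $u(z)$. Both integrands are locally bounded and locally bounded away from zero. Every point of $J$ differs from some $u(z)$, so $\theta$ is locally bi-Lipschitz on $J$. Differentiation gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{exist} gives the ``if'' part. Conversely, with no best or worst alternative, $I=J$. The aggregator of Theorem \ref{general} is then interior, and $t\mapsto V(f^t)$ is a solution on all of $\sT$. It is bounded by Lemma \ref{equiv}(ii), so it equals $v_f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strong}]
By (G1) and (G4), joint continuity follows once each $G(z,\cdot)$ is continuous. Suppose $G(z,\cdot)$ jumps at $v_0$. Then $v_0\neq u(z)$ by (G3). By symmetry, assume $v_0<u(z)$. Put $\kappa=G(z,v_0)/G(z,v_0-)\in(0,1)$, and choose $y$ with $u(y)<v_0$.

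Start from the pair $(v_0-d,v_0)$ in $J$, with $d>0$. Apply $\Phi^z$ until the lower point reaches $v_0$. This takes time at most $d/G(z,v_0-)$, and the pair becomes $(v_0,v_0+d')$ with $d'\leq\kappa d$. Then apply $\Phi^y$ until the upper point returns to $v_0$. This takes time at most $d'/|G(y,v_0)|$, and the pair becomes $(v_0-d_1,v_0)$ with $d_1\leq d'$.

Repeat this cycle. After $n$ cycles, the gap is $d_n\leq\kappa^nd$, so the total duration $\tau$ of all cycles is finite. Let $h$ be a $\{y,z\}$-valued stream that runs through them backward from date $\tau$. Let $r_n\downarrow0$ be the date reached after $n$ cycles. Then
\[
\Phi^h_\tau(v_0-d)=\Phi^h_{r_n}(v_0-d_n),\qquad \Phi^h_\tau(v_0)=\Phi^h_{r_n}(v_0).
\]
By Lemma \ref{local}, both right-hand sides tend to $v_0$. So $h$ turns a strict preference into an indifference, contradicting \textsc{Strong Stationarity}.

For the converse, the solutions for $h_tf$ and $h_tg$ obey the same equation on $[0,t]$, with terminal values $v_f(0)$ and $v_g(0)$. By Gronwall's inequality, they either coincide on $[0,t]$ or never meet there.
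\end{proof}

\section{Proofs for Section \ref{s5}}

\begin{proof}[Proof of Theorem \ref{sharing}]
(a) By the proof of Lemma \ref{exist}, the solutions $v_{f_n}$ lie in one compact subset of $J$. By Lemmas \ref{basic}(ii) and \ref{unique}, they converge to the unique bounded solution for $p$.

(b) The function $G(p,\cdot)$ is nonincreasing and right-continuous. It is positive below the utilities in the support of $p$, and negative above them. So some $v$ satisfies the two inequalities. Each such $v$ is a constant solution, and Lemma \ref{unique} applies.

(c) By (b), $G(p,\cdot)$ is positive below $V(p)$ and negative above it. If $G$ is continuous, it vanishes at $V(p)$. Both claims follow because $G(p,v)$ is affine in $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dom}]
Let $x\succsim y$. Under (i), $\Phi^x_t\geq\Phi^y_t$. Differentiating at $t=0$ gives $G(x,v)\geq G(y,v)$ at common continuity points, and hence everywhere by right-continuity.

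Under (ii), we have $\Phi^x_t(v)\geq\Phi^y_t(v)$ for all $v\in I$. This is immediate for $u(y)\leq v\leq u(x)$, and otherwise follows from (\ref{travel}). Backward induction gives (i) for pairs of step streams. Now apply Lemma \ref{gen} to the compact set $\{(x,y)\in K^2:x\succsim y\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dseu}]
Assume the axioms. Take $V$ and $G$ from Theorem \ref{general}. The function $G$ is continuous by Proposition \ref{strong}.

\step{1}{Deterministic streams.} I use Theorem 1 of BV for a single state and a finite outcome set. In that case, it implies the following. A nontrivial weak order on Borel streams that satisfies \textsc{Strong Stationarity}, \textsc{Continuity}, \textsc{$\sT$-Dominance} and \textsc{Separability} is represented by $\int\lambda e^{-\lambda t}U(f(t))\,dt$. The rate $\lambda>0$ is unique, and $U$ is unique up to positive affine transformation.

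By \textsc{$\sS$-Monotonicity} and Lemma \ref{equiv}, every stream lies between two outcomes and has a deterministic equivalent. In particular, there are outcomes $x_0\succ y_0$. Apply the cited result to each finite set containing them, with $U(x_0)=1$ and $U(y_0)=0$. Uniqueness gives one $\lambda$ and one $U:\sX\to\R$. On deterministic streams, the discounted integral therefore equals $\theta\circ V$, where $\theta$ is an increasing homeomorphism from $I$ onto the convex hull of $U(\sX)$. Thus
\[
\theta(\Phi^x_t(v))=U(x)+e^{-\lambda t}\big(\theta(v)-U(x)\big)\quad\text{for all }x\in\sX.
\]
Nonconstant paths $t\mapsto\Phi^x_t(v)$ in $J$ are continuously differentiable with nonzero derivative. So $\theta$ is continuously differentiable on $J$, with $\theta'>0$, and
\begin{equation}\label{lin}
\theta'(v)\,G(x,v)=\lambda\big(U(x)-\theta(v)\big).
\end{equation}

\step{2}{Probability.} Take an event $E$, outcomes $x\succ y$, a stochastic act $\phi$ and $v\in J$. Put
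\[
R=\frac{G(x_E\phi,v)-G(y_E\phi,v)}{G(x,v)-G(y,v)}.
\]
The denominator is positive by (\ref{lin}). The numerator is nonnegative by \textsc{$\sS$-Monotonicity} and Proposition \ref{dom}. For $\beta>0$ and $V(g)=v$, as $\varepsilon\downarrow0$,
\[
V\big((x_E\phi)_\varepsilon\, y_{\beta\varepsilon}\,g\big)-V\big((y_E\phi)_\varepsilon\, x_{\beta\varepsilon}\,g\big)
=\varepsilon(R-\beta)\big(G(x,v)-G(y,v)\big)+o(\varepsilon).
\]
These two acts differ by exchanging $x$ and $y$ on the rectangles $E\times[0,\varepsilon)$ and $\sS\times[\varepsilon,\varepsilon+\beta\varepsilon)$. If two choices of $(x,y,\phi,v)$ gave different ratios, a $\beta$ strictly between them would contradict \textsc{Separability}. So $R$ depends only on $E$. Call it $\mu(E)$. Then
\begin{equation}\label{incr}
G(x_E\phi,v)-G(y_E\phi,v)=\mu(E)\big(G(x,v)-G(y,v)\big)
\end{equation}
for all outcomes $x,y$. When $x\sim y$, both sides vanish by Proposition \ref{dom}. Clearly $\mu(\sS)=1$. Changing $y$ into $x$ successively on two disjoint events shows that $\mu$ is additive.

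\step{3}{Representation.} Start from a constant act and apply (\ref{incr}) to each level set of $\phi$. This gives $G(\phi,v)=\int G(\phi(s),v)\,d\mu(s)$. By (\ref{lin}),
\[
\theta'(v)\,G(\phi,v)=\lambda\Big(\int U\circ\phi\,d\mu-\theta(v)\Big).
\]
The sign condition in (G1) gives $\theta(u(\phi))=\int U\circ\phi\,d\mu$. By (\ref{travel}), $\theta(\Phi^\phi_t(v))$ approaches this value exponentially at rate $\lambda$. Hence $\theta\circ V=D$ on step streams, and on $\sF$ by Lemma \ref{gen}.

\step{4}{Necessity.} The identity $D(h_tf)-D(h_tg)=e^{-\lambda t}(D(f)-D(g))$ gives \textsc{Strong Stationarity}. Dominated convergence gives \textsc{Continuity}. Monotonicity of the integral gives \textsc{$\sS$-Monotonicity} and \textsc{$\sT$-Dominance}, since a non-null period has positive Lebesgue measure. Finally, give a rectangle $A\times B$ the weight $\mu(A)\int_Be^{-\lambda t}dt$. The ranking in \textsc{Separability} holds exactly when $E$ weighs at least as much as $F$.
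\end{proof}

{\footnotesize
\section*{References}
\setlength{\parskip}{2pt}

Anscombe, F. J., Aumann, R. J., 1963. A definition of subjective probability. \emph{Annals of Mathematical Statistics} 34.

Bastianello, L., Faro, J. H., 2023. Choquet expected discounted utility. \emph{Economic Theory} 75.

Bastianello, L., Vergopoulos, V., 2024. Discounted subjective expected utility in continuous time. arXiv:2403.15319 (the version cited here). Published in \emph{Journal of Mathematical Economics}, 2026, article 103264.

Bommier, A., Kochov, A., Le Grand, F., 2019. Ambiguity and endogenous discounting. \emph{Journal of Mathematical Economics} 83.

Br\'ezis, H., 1973. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland.

Chew, S. H., 1983. A generalization of the quasilinear mean with applications to the measurement of income inequality and decision theory resolving the Allais paradox. \emph{Econometrica} 51.

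Dekel, E., 1986. An axiomatic characterization of preferences under uncertainty: Weakening the independence axiom. \emph{Journal of Economic Theory} 40.

Duffie, D., Epstein, L. G., 1992. Stochastic differential utility. \emph{Econometrica} 60.

Epstein, L. G., 1983. Stationary cardinal utility and optimal growth under uncertainty. \emph{Journal of Economic Theory} 31.

Epstein, L. G., 1987. The global stability of efficient intertemporal allocations. \emph{Econometrica} 55.

Finocchiaro, J., Frongillo, R., 2018. Convex elicitation of continuous properties. \emph{Advances in Neural Information Processing Systems} 31.

Gul, F., 1991. A theory of disappointment aversion. \emph{Econometrica} 59.

Hara, K., 2016. Characterization of stationary preferences in a continuous time framework. \emph{Journal of Mathematical Economics} 63.

Harvey, C. M., {\O}sterdal, L. P., 2012. Discounting models for outcomes over continuous time. \emph{Journal of Mathematical Economics} 48.

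Kochov, A., 2015. Time and no lotteries: An axiomatization of maxmin expected utility. \emph{Econometrica} 83.

Koopmans, T. C., 1960. Stationary ordinal utility and impatience. \emph{Econometrica} 28.

Koopmans, T. C., Diamond, P. A., Williamson, R. E., 1964. Stationary utility and time perspective. \emph{Econometrica} 32.

Kopylov, I., 2010. Simple axioms for countably additive subjective probability. \emph{Journal of Mathematical Economics} 46.

Machina, M. J., Schmeidler, D., 1992. A more robust definition of subjective probability. \emph{Econometrica} 60.

Pivato, M., 2021. Intertemporal choice with continuity constraints. \emph{Mathematics of Operations Research} 46.

Selden, L., 1978. A new representation of preferences over ``certain $\times$ uncertain'' consumption pairs: The ``ordinal certainty equivalent'' hypothesis. \emph{Econometrica} 46.

Uzawa, H., 1968. Time preference, the consumption function, and optimum asset holdings. In: Wolfe, J. N. (Ed.), \emph{Value, Capital and Growth}. Edinburgh University Press.

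Villegas, C., 1964. On qualitative probability $\sigma$-algebras. \emph{Annals of Mathematical Statistics} 35.

Wakai, K., 2008. A model of utility smoothing. \emph{Econometrica} 76.
\par}

\end{document}
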